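\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pro}[thm]{Problem}

\title{On the growth of chromatic numbers of hypergraphs embeddable in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi_L(k,d;n)$ be the largest weak chromatic number of a $k$-uniform hypergraph on $n$ vertices that embeds linearly in $\RR^d$. For $d\ge 2k-1$ embeddability is no restriction. We determine the growth rate in the first dimension where it is a restriction:
A. $\chi_L(k,2k-2;n)=n^{(k-2)/(k-1)+o(1)}$ for every $k\ge4$.
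The previous lower bound, due to Heise, Panagiotou, Pikhurko and Taraz, was of order $\log n/\log\log n$. In lower dimensions we prove
B. $\chi_L(k,d;n)\ge n^{(d-k)/(k-1)-o(1)}$ for $2\lceil k/2\rceil<d\le 2k-2$, and
C. $\chi_L(k,d;n)=\Omega(n^{1/3})$ for $k\le d-3$, which together determine the exponent within a factor of two when $k\le d-3$. Finally,
D. $\chi_L(k,d;n)\ge n^{1/55}$ for all $d\ge3$, all $k\le d+1$ and large $n$.
\end{abstract}

\section{Introduction}
Four colors suffice for every graph drawn in the plane. Heise, Panagiotou, Pikhurko and Taraz \cite{HPPT} asked how many colors are needed, as a function of the number of vertices, for a simplicial complex drawn with flat faces in $\RR^d$. They proved polynomial upper bounds and sub-logarithmic lower bounds. Lee and Nevo \cite{LN} and Dobbins and Lee \cite{DL} then showed that the number is unbounded in almost all cases. In this paper we show that it always grows polynomially when $d\ge3$, and we find the exact exponent in the critical dimension.

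\smallskip

A set of vertices of a hypergraph $H$ is \textit{independent} if it contains no hyperedge, and $\alpha(H)$ is the largest size of such a set. The \textit{(weak) chromatic number} $\chi(H)$ is the least number of independent sets that cover the vertices, so $\chi(H)\ge |V(H)|/\alpha(H)$. A \textit{geometric} (or \textit{linear}) \textit{embedding} of $H$ in $\RR^d$ is a map $\phi:V(H)\to\RR^d$ that sends each hyperedge to an affinely independent set and satisfies
\[
\conv\phi(e)\cap\conv\phi(e')=\conv\phi(e\cap e')\qquad\text{for all hyperedges }e,e'.
\]
For $2\le k\le d+1$, let $\chi_L(k,d;n)$ be the maximum of $\chi(H)$ over the $k$-uniform hypergraphs on $n$ vertices that embed geometrically in $\RR^d$. Define $\chi_{PL}(k,d;n)\ge\chi_L(k,d;n)$ in the same way for piecewise linear embeddings of the complex generated by $H$. Both functions are nondecreasing in $n$ and $d$. Passing to skeleta shows that they are nonincreasing in $k$. In asymptotic statements $k$ and $d$ are fixed.

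If $d\ge 2k-1$, then every $k$-uniform hypergraph embeds and $\chi_L(k,d;n)=\lceil n/(k-1)\rceil$. The problem therefore begins at $d=2k-2$. Write $\gamma_d(t)=(t,t^2,\dots,t^d)$ for the moment curve.

\begin{mainthm}
Let $d\ge3$ and $3\le k\le d+1$.

A. If $k\ge4$, then both $\chi_L(k,2k-2;n)$ and $\chi_{PL}(k,2k-2;n)$ equal $n^{\frac{k-2}{k-1}+o(1)}$.

B. If $2\lceil k/2\rceil<d\le 2k-2$, then $\chi_L(k,d;n)\ge n^{\frac{d-k}{k-1}}\,e^{-O(\sqrt{\log n\log\log n})}$.

C. If $k\le d-3$, then $\chi_L(k,d;n)=\Omega(n^{1/3})$.

D. In all cases $\chi_L(k,d;n)\ge n^{\frac1{3k+3}-o(1)}$, and if $k\ge18$ then $\chi_L(k,d;n)=\Omega(n^{1/42})$. In particular $\chi_L(k,d;n)\ge n^{1/55}$ for all large $n$.

The lower bounds in A and B, and the bound for $k\ge18$ in D, are attained with all vertices on $\gamma_d$.
\end{mainthm}

For example, tetrahedra in $\RR^6$ can require $n^{2/3-o(1)}$ colors, and $O(n^{2/3})$ colors always suffice. The upper bound in Theorem A comes from the Gr\"unbaum--Kalai--Sarkaria inequality, proved by Adiprasito. None of our lower bounds depends on it. As usual, $f_j$ counts $j$-dimensional faces.

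\begin{thm}[\cite{Adi}]\label{thm:GKS}
If a $j$-dimensional simplicial complex PL embeds in $\RR^{2j}$, then $f_j\le(j+2)f_{j-1}$.
\end{thm}

A standard argument (compare \cite{BDL,NZ}) turns this into the bound
\begin{equation}\label{eq:upper}
\chi_{PL}(k,d;n)=O(n^{\theta}),\qquad \theta=\frac{\lceil d/2\rceil-1}{k-1},\qquad\text{for }3\le d\le 2k-2 .
\end{equation}
Indeed, put $m=\lceil d/2\rceil\le k-1$. Applying Theorem \ref{thm:GKS} to the skeleta of dimensions $m,\dots,k-1$ shows that any $s$ vertices span $O(s^m)$ hyperedges. Keep each of these vertices with probability $cs^{-\theta}$, for a small constant $c$, and delete one vertex from each surviving hyperedge. This gives an independent set of size $\Omega(s^{1-\theta})$. So $O(s^\theta)$ colors suffice to halve the number of uncolored vertices, and summing a geometric series gives \eqref{eq:upper}.

Since $(d-k)+(k-1)=d-1$, we have $\max\{\frac{d-k}{k-1},\frac13\}\ge\frac{d-1}{4(k-1)}\ge\frac\theta2$. Thus Theorems B and C determine the exponent within a factor of two for all $k+3\le d\le2k-2$. Table \ref{table} lists the small cases.

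\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|cccc|}
\hline
$d\backslash k$ & 3 & 4 & 5 & 6\\ \hline
3 & $[\frac1{12},\frac12]$ & $[\frac1{15},\frac13]$ & $-$ & $-$\\
4 & $[\frac1{12},\frac12]$ & $[\frac1{15},\frac13]$ & $[\frac1{18},\frac14]$ & $-$\\
5 & 1 & $[\frac13,\frac23]$ & $[\frac1{18},\frac12]$ & $[\frac1{21},\frac25]$\\
6 & 1 & $\frac23$ (Thm A) & $[\frac1{18},\frac12]$ & $[\frac1{21},\frac25]$\\
7 & 1 & 1 & $[\frac12,\frac34]$ & $[\frac15,\frac35]$\\
8 & 1 & 1 & $\frac34$ (Thm A) & $[\frac25,\frac35]$\\
9 & 1 & 1 & 1 & $[\frac35,\frac45]$\\
10 & 1 & 1 & 1 & $\frac45$ (Thm A)\\ \hline
\end{tabular}
\caption{Bounds on the exponent of $n$ in $\chi_L(k,d;n)$ given by the Main Theorem and \eqref{eq:upper}.}
\label{table}
\end{table}

We do not determine the exponent when $d<2k-2$, nor for $(k,d)=(3,4)$. Two questions stand out.

\begin{pro}
(1) Is \eqref{eq:upper} sharp for geometric embeddings, up to a factor $n^{o(1)}$, for all $k$ and $d$?

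(2) Do $(d+1)$-uniform hypergraphs on $\gamma_d$ have polynomially large chromatic number for every $d\ge3$?
\end{pro}

\textbf{Discussion of previous literature.}
The lower bound in \cite{HPPT} is $\Omega(\log n/\log\log n)$, for $d\in\{2k-3,2k-2\}$. Lee and Nevo \cite{LN} proved unboundedness for all $k\le d$, and for $k=d+1$ in the PL setting. They asked whether it holds for geometric embeddings with $k=d+1$ \cite[Problem 1.2(1)]{LN}, and whether it holds on the moment curve \cite[Problem 2.7]{LN}. Dobbins and Lee \cite{DL} answered the first question for $d\ge4$ using the density Hales--Jewett theorem, which gives extremely slow growth. Theorem D gives a polynomial bound for the first question for every $d\ge3$, and for the second for $d\ge17$. All our constructions have small independence number, so their transversal ratios, studied in \cite{BDL,NZ,DL}, tend to $1$ at a polynomial rate.

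Several ideas are borrowed. The moment curve is used as in \cite{HPPT,LN}. Passing to a uniform subtree and choosing scales from its branching numbers is a standard device of fractal geometry; see \cite{KS}. Section \ref{sec:moment} uses the counting argument of \cite{KST} and random partial Steiner systems in the spirit of \cite{RS}. In Section \ref{sec:R3}, the configuration of lines is an integer version of Wenger's \cite{Wen}, random choices inside lines are used as in \cite{DR}, and the idea of bending collinear points onto conics is from \cite{DL}.

\medskip
\textbf{Outline.}
Theorems A and B are proved in Section \ref{sec:critical}. Section \ref{sec:moment} contains the proofs of Theorem C and of the case $k\ge18$ of Theorem D. The rest of Theorem D is proved in Section \ref{sec:R3}.

\section{\texorpdfstring{$\chi_L(k,2k-2;n)=n^{(k-2)/(k-1)+o(1)}$}{The exponent in dimension 2k-2} when \texorpdfstring{$k\ge4$}{k>=4}}\label{sec:critical}

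In this section we prove Theorems A and B. Here is the idea for $d=2k-2$. The solutions of $x_1+\dots+x_k=c$ embed on $\gamma_d$, and there can be about $n^{k-1}$ of them, but they form a hypergraph with very large independent sets. We therefore impose the equation one digit at a time, and choose a new random value of $c$ for every tuple of prefixes that has survived so far. This turns the hyperedges inside a fixed vertex set into a branching process. Such a process can die at its first steps, so we start many independent copies of it, in regions that we call rooms.

\subsection{Combinatorial criterion for embeddability on the moment curve}

Let $e,e'$ be subsets of a totally ordered set. An \textit{alternating sequence} for $e,e'$ is a sequence $v_1<\dots<v_l$ whose terms belong alternately to $e$ and $e'$, starting with either set. A common vertex may play either role.

\begin{lemma}[{\cite{Breen}, \cite[Lemma 2.1]{LN}}]\label{lem:moment}
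Let $H$ be a $k$-uniform hypergraph on a totally ordered set, with $k\le d+1$. Placing the vertices in order on $\gamma_d$ gives a geometric embedding if and only if no two distinct hyperedges have an alternating sequence with $d+2$ terms.
\end{lemma}

\begin{lemma}\label{lem:signs}
Let $x_1<\dots<x_k$ and $x_1'<\dots<x_k'$ be integers. Suppose there are $h+1$ indices $i$ at which $x_i-x_i'$ is nonzero, with alternating signs as $i$ increases. Then every alternating sequence for $\{x_i\}$ and $\{x_i'\}$ has at most $2k-h$ terms.
\end{lemma}
\begin{proof}
List the $2k$ numbers in increasing order, breaking ties arbitrarily, and replace each $x_i$ by the letter $A$ and each $x_i'$ by the letter $B$. While reading this word, let $g$ be the number of $A$'s minus the number of $B$'s seen so far. Consider the moment when all numbers up to $\min\{x_i,x_i'\}$ have been read. Then $g>0$ if $x_i<x_i'$, and $g<0$ if $x_i>x_i'$. These moments increase with $i$, so $g$ passes from one side of $0$ to the other at least $h$ times. At each passage, the step into $0$ and the step out of $0$ are equal letters. Hence the word has at most $2k-h$ maximal runs of equal letters. An alternating sequence uses at most one letter from each run.
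\end{proof}

\subsection{Construction of \texorpdfstring{$H_L$}{HL}}

Fix $k,d$ with $2\lceil k/2\rceil<d\le2k-2$; this forces $k\ge4$. Put
\[
h=2k-d-1,\qquad \beta=\frac h{k-1},\qquad \kappa=2k^{k(h+1)}.
\]
Then $1\le h\le k-2$. Let $L$ be large in terms of $k$, and put $r=L^L$ and $n=r^L$. The vertices of $H_L$ are the words of length $L$ over the digits $0,\dots,r-1$, in lexicographic order. A \textit{node of level $\ell$} is a word of length $\ell$. Its \textit{children} are its $r$ extensions by one digit. We identify a node with the interval of vertices that extend it.

\begin{lemma}\label{lem:types}
The pairs of distinct digits can be assigned types in $\{1,\dots,L-1\}$ so that every set $W$ of at least $r^\beta$ digits contains at least $|W|^2/(8L)$ pairs of each type.
\end{lemma}
\begin{proof}
Choose the types independently and uniformly. For a given $W$ and a given type, the expected number of pairs is at least $|W|^2/(4L)$. By the Chernoff bound the requirement fails with probability at most $e^{-|W|^2/(32L)}$. The sum of $Lr^we^{-w^2/(32L)}$ over $w\ge r^\beta$ tends to $0$ as $L\to\infty$.
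\end{proof}

Fix such an assignment. The construction has three steps.

\begin{enumerate}
\item[(1)] Let $I<J$ be nodes of the same level $t$, and consider their digits at the first position where they differ. We call $(I,J)$ a \textit{room of level $t$} if this pair of digits has type $t$.

\item[(2)] A \textit{box of level $\ell$} is a tuple $u_1\le\dots\le u_k$ of nodes of level $\ell$. It is \textit{strict} if its entries are distinct. The \textit{initial box} of a room $(I,J)$ consists of $\lfloor k/2\rfloor$ copies of $I$ followed by $\lceil k/2\rceil$ copies of $J$. It is not strict. A \textit{child} of the box $(u_1,\dots,u_k)$ is a strict box of the form $(u_1\delta_1,\dots,u_k\delta_k)$, where the $\delta_i$ are digits. The \textit{syndrome} of this child is
\[
\Big(\sum_{i=1}^k i^p\delta_i\Big)_{p=0,\dots,h-1}\ \in\ C:=\{0,\dots,k^kr-1\}^h .
\]

\item[(3)] Let $\cB_1$ be the set of initial boxes of level $1$. Given $\cB_\ell$ with $\ell<L$, choose $c(Q)\in C$ for every $Q\in\cB_\ell$, uniformly and independently. Let $\cB_{\ell+1}$ consist of the initial boxes of level $\ell+1$ together with, for each $Q\in\cB_\ell$, all children of $Q$ with syndrome $c(Q)$.
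\end{enumerate}

There are no rooms of level $L$, so all boxes in $\cB_L$ are strict. They are the hyperedges of $H_L$. Each hyperedge descends from the initial box of a unique room.

\subsection{Embeddability of \texorpdfstring{$H_L$}{HL}}

\begin{prop}\label{prop:embed}
For every outcome of the random choices, $H_L$ embeds on $\gamma_d$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:moment}, we must show that an alternating sequence for two distinct hyperedges $e,e'$ has at most $d+1$ terms.

\smallskip
\textbf{Case I.} $e$ and $e'$ descend from the same room. Consider the first level at which their ancestors differ. These ancestors are children of the same box and have the same syndrome. Hence the vector $\Delta$ of differences of their last digits is nonzero and satisfies $\sum_i P(i)\Delta_i=0$ for every polynomial $P$ of degree less than $h$. The nonzero entries of $\Delta$ change sign at least $h$ times, since otherwise such a $P$ could be chosen with $P(i)\Delta_i>0$ whenever $\Delta_i\neq0$. When $\Delta_i\ne0$, its sign gives the order of the $i$th vertices of $e$ and $e'$. By Lemma \ref{lem:signs}, the sequence has at most $2k-h=d+1$ terms.

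\smallskip
\textbf{Case II.} $e$ and $e'$ descend from distinct rooms $(I,J)$ and $(I',J')$. We claim that $I\cap I'=\emptyset$ or $J\cap J'=\emptyset$. Otherwise take vertices $u\in I\cap I'$ and $v\in J\cap J'$. The type of the first pair of digits at which $u$ and $v$ differ is the level of both rooms. Then $I=I'$ and $J=J'$, a contradiction.

Suppose $I\cap I'=\emptyset$, say with $I$ before $I'$. All vertices of $e'$ come after $I$, so only the first term of the sequence can lie in $I$. The remaining terms alternate between $e\cap J$ and $e'$, so there are at most $2\lceil k/2\rceil+1$ of them. Hence the sequence has at most $2\lceil k/2\rceil+2\le d+1$ terms. If $J\cap J'=\emptyset$, the same argument applies with the last term in place of the first.
\end{proof}

\subsection{Independent sets of \texorpdfstring{$H_L$}{HL}}

We say that a box \textit{lies in} a set of nodes if all its entries do. The next lemma says that the branching process behaves as expected on all sets simultaneously, provided its population is large compared with the number of nodes in the set.

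\begin{lemma}\label{lem:step}
With positive probability the following holds for all $1\le\ell<L$. Let $U$ be a nonempty set of nodes of level $\ell$, and let $U'$ consist of exactly $b\ge1$ children of each node of $U$. Let $N$ be the number of strict boxes of $\cB_\ell$ lying in $U$ or, if $b\ge k$, the number of initial boxes lying in $U$. For either choice of $N$, if $N\ge r^{h+2}|U|$, then at least $Nb^k/(\kappa r^h)$ strict boxes of $\cB_{\ell+1}$ lie in $U'$.
\end{lemma}
\begin{proof}
Condition on $\cB_\ell$, and fix $U'$ and one of the two kinds of boxes. Each of the $N$ boxes has the same number $M$ of children lying in $U'$. For strict boxes $M=b^k$, and for initial boxes $M=\binom b{\lfloor k/2\rfloor}\binom b{\lceil k/2\rceil}$. In both cases $M\ge(b/k)^k$.

For each such box $Q$, let $Y_Q$ be the number of these children with syndrome $c(Q)$. The variables $Y_Q/M$ are independent, take values in $[0,1]$, and have mean $1/|C|$. Recall that $|C|=k^{kh}r^h$. By the Chernoff bound,
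\[
\sum_Q Y_Q\ \ge\ \frac{NM}{2|C|}\ \ge\ \frac{Nb^k}{\kappa r^h},
\]
except with probability at most $e^{-N/(8|C|)}\le e^{-r^2|U|/(4\kappa)}$. Distinct boxes have no common child, so this sum counts distinct boxes.

There are at most $(n2^r)^u$ choices of $U'$ with $|U|=u$. Since $\log n=L\log r\le r$, the total probability of failure is at most
$2L\sum_{u\ge1}\big(n2^re^{-r^2/(4\kappa)}\big)^u$, which tends to $0$.
\end{proof}

From now on, fix an outcome that satisfies Lemma \ref{lem:step}.

\begin{prop}\label{prop:alpha}
$\alpha(H_L)\le n^\beta r^{h+6}$.
\end{prop}
\begin{proof}
Let $S$ be a set of more than $n^\beta r^{h+6}$ vertices. We find a hyperedge in $S$ in three steps.

\medskip
\textbf{Step 1. Passing to a uniform tree.} Consider the tree of prefixes of the words in $S$. We prune it for $\ell=L,L-1,\dots,1$ in turn. First delete children so that each remaining node of level $\ell-1$ has a power of two as its number of children, keeping at least half of them. Then keep only the nodes of level $\ell-1$ for one such number $b_\ell$, chosen to retain the most children. At this stage all remaining nodes of level $\ell$ have equally many leaves below them, so the round divides the number of leaves by at most $2+2\log_2r\le L^2$.

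In the resulting tree every node of level $\ell-1$ has exactly $b_\ell$ children, and
\[
b_1\cdots b_L\ \ge\ |S|/L^{2L}\ >\ n^\beta r^{h+4}.
\]

\medskip
\textbf{Step 2. Choosing two levels.} Put $f(\ell)=\log_r(b_1\cdots b_\ell)-\beta\ell$. Then $f(0)=0$, $f(L)>h+4$, and $f(\ell)-f(\ell-1)\le1$. Let $s-1$ be the last index at which $f\le0$, and let $t$ be the last index at which $f\le h+4$. Then $1\le s\le t<L$ and $f(t)>h+3$. Moreover,
\begin{equation}\label{eq:levels}
b_s>r^\beta,\qquad b_s\cdots b_t>r^{h+3},\qquad b_{t+1}\cdots b_\ell>r^{\beta(\ell-t)}\quad\text{for all }t<\ell\le L.
\end{equation}
These three inequalities follow from $f(s)>f(s-1)$, from $f(t)-f(s-1)>h+3$, and from $f(\ell)>f(t)$, respectively. In particular $b_{t+1}>r^\beta\ge k$.

Fix a node of level $s-1$ in the uniform tree. For $\ell\ge s$, let $U_\ell$ be the set of its descendants of level $\ell$ in that tree, so $|U_\ell|=b_s\cdots b_\ell$.

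\medskip
\textbf{Step 3. Running the process.} Let $N_t$ be the number of initial boxes lying in $U_t$. For $\ell>t$, let $N_\ell$ be the number of strict boxes of $\cB_\ell$ lying in $U_\ell$.

By Lemma \ref{lem:types}, at least $b_s^2/(8L)$ pairs of nodes of $U_s$ end in a pair of digits of type $t$. Any descendants in $U_t$ of the two nodes of such a pair form a room. Hence $N_t\ge|U_t|^2/(8L)$. We claim that
\begin{equation}\label{eq:induction}
\frac{N_\ell}{|U_\ell|}\ \ge\ \frac{|U_t|}{8L\,\kappa^{\ell-t}}\prod_{i=t+1}^{\ell}\frac{b_i^{k-1}}{r^h}\qquad\text{for }t\le\ell\le L .
\end{equation}
We have just proved this for $\ell=t$. Suppose it holds for some $\ell<L$. Since $\beta(k-1)=h$, the product is at least $1$ by \eqref{eq:levels}. Also $|U_t|>r^{h+3}$ and $8L\kappa^L\le L^L=r$. Therefore $N_\ell\ge r^{h+2}|U_\ell|$, and Lemma \ref{lem:step} gives
\[
N_{\ell+1}\ \ge\ N_\ell\,b_{\ell+1}^k/(\kappa r^h).
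\]
Dividing by $|U_{\ell+1}|=b_{\ell+1}|U_\ell|$ proves \eqref{eq:induction} for $\ell+1$.

Thus $N_L>0$, so $U_L\subseteq S$ contains a hyperedge.
\end{proof}

\subsection{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem B]
Given a large number $n$ of vertices, take the largest $L$ with $L^{L^2}\le n$, and put $r=L^L$. Then $n\le r^{L+O(1)}$ and $\log r=O(\sqrt{\log n\log\log n})$. By Propositions \ref{prop:embed} and \ref{prop:alpha}, the hypergraph $H_L$ embeds on $\gamma_d$ and satisfies
\[
\chi(H_L)\ \ge\ r^{L(1-\beta)-h-6}\ \ge\ n^{1-\beta}r^{-O(1)}.
\]
Finally, $1-\beta=(d-k)/(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $k\ge4$, then $2\lceil k/2\rceil<2k-2$. For $d=2k-2$, the exponents in Theorem B and in \eqref{eq:upper} are both $(k-2)/(k-1)$.
\end{proof}

\section{Constant exponents when \texorpdfstring{$k$}{k} is close to \texorpdfstring{$d$}{d}}\label{sec:moment}

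The exponent in Theorem B degenerates as $k$ approaches $d$. In this section we give two constructions whose exponents do not depend on $k$ or $d$. In both, the ordered vertex set is divided into intervals called \textit{blocks}. If a block meets only one of two hyperedges, then it contains at most one term of any alternating sequence for them.

\subsection{Proof of Theorem C}

By monotonicity in $k$, $d$ and $n$, it suffices to treat the case of even $k=2j\ge4$, $d=k+2$ and $n=q^3$. The vertices are the pairs $(b,i)\in[q^2]\times[q]$, in lexicographic order. We call $b$ the block and $i$ the column of $(b,i)$. The hyperedges are the sets $B\times P$ with $|B|=j$ and $|P|=2$.

Let $S$ be an independent set with $s_b$ vertices in block $b$. Each pair of columns occurs in $S$ in fewer than $j$ blocks. Hence
\[
|S|\ \le\ q^2+\sum_b\binom{s_b}2\ \le\ q^2+(j-1)\binom q2\ \le\ jq^2,
\]
and the chromatic number is at least $q/j=n^{1/3}/j$.

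Define $\phi(b,i)=(\gamma_{k-1}(bq+i),\gamma_3(i))\in\RR^{k+2}$. Any $k$ vertices are affinely independent, already in the first $k-1$ coordinates. Suppose a point is a convex combination of $\phi(e)$ and also of $\phi(e')$, where $e=B\times P$ and $e'=B'\times P'$. Any four points of $\gamma_3$ are affinely independent, so the two combinations give each column the same total weight.

If $P\ne P'$, both combinations are therefore supported in a single common column. They involve at most $2j=k$ vertices in total, so they coincide and are supported on $e\cap e'$.

If $P=P'$, an alternating sequence has at most two terms in each block of $B\cap B'$, and at most one term in each other block of $B\cup B'$. So it has at most $k$ terms. By Lemma \ref{lem:moment}, applied to the first $k-1$ coordinates, the combinations are again supported on $e\cap e'$. Thus $\phi$ is an embedding. \qed

\subsection{Full-dimensional simplices on the moment curve}

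The following proposition gives the case $k\ge18$ of Theorem D, by monotonicity in $n$ and Lemma \ref{lem:moment}.

\begin{prop}\label{prop:blocks}
Let $k\ge18$ and let $m$ be large. There is a $k$-uniform hypergraph $H$ on $m^{42}$ ordered vertices with $\chi(H)\ge m/5$ in which every alternating sequence for two distinct hyperedges has at most $k$ terms.
\end{prop}
\begin{proof}
Write $k=3j+t$ with $t\in\{0,1,2\}$, and put $s=\lfloor(j-2)/4\rfloor\ge1$. Then $j+k\le4j+2\le16s+22\le38s$. Put $w=m^{40}$ and $r=wm$, and divide the $n=rm$ vertices into $r$ blocks of size $m$.

A \textit{candidate} is a $k$-set that meets exactly $j$ blocks, with $3+t$ vertices in the first of them and $3$ in each of the others. Two candidates are \textit{compatible} if at most $s$ blocks meet both. If they share $s'\le s$ blocks, then an alternating sequence for them has at most
\[
(6s'+2t)+2(j-s')\ \le\ 2j+4s+2t\ \le\ 3j-2+2t\ \le\ k
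\]
terms.

Draw $M=\lfloor w^{s+1}/(2^{j+1}j^{s+1})\rfloor$ candidates independently and uniformly. Let $H$ consist of those that are compatible with all candidates drawn earlier.

A \textit{core} is a set consisting of $5$ vertices from each of $w$ blocks. Every set of $5r$ vertices contains a core, since at least $r$ of its vertices lie in blocks where it has five or more. Fix a core, and condition on the draws made before a given step. One earlier candidate shares more than $s$ blocks with at most a fraction $2^j(j/w)^{s+1}$ of the $j$-sets of blocks of the core. So at least half of these $j$-sets share at most $s$ blocks with every earlier candidate. Each of them supports a candidate inside the core. The next draw is therefore a hyperedge of $H$ inside the core with probability at least
\[
\frac{\frac12\binom wj}{\binom rjm^k}=\Omega(m^{-j-k})=\Omega(m^{-38s}).
\]
Hence the core is independent with probability at most $\exp(-\Omega(w^{s+1}m^{-38s}))\le\exp(-\Omega(wm^2))$. There are at most $n^{5w}=\exp(O(w\log m))$ cores. So for some outcome $\alpha(H)<5r$, and then $\chi(H)\ge m/5$.
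\end{proof}

\section{\texorpdfstring{$\chi_L(k,d;n)$}{XL(k,d;n)} grows polynomially for all \texorpdfstring{$d\ge3$}{d>=3}}\label{sec:R3}

In this section we prove the bound $n^{1/(3k+3)-o(1)}$ of Theorem D. The hyperedges are collinear sets in $\RR^3$ whose directions lie on a quadratic cone. We then bend all lines simultaneously into parabolas, in planes nearly tangent to the cone.

\subsection{Construction of \texorpdfstring{$G_N$}{GN}}

Fix $k\ge3$, let $N$ be large, and put $T=\lceil2N^k\ln N\rceil$. The vertex set is
\[
V=[N]\times[NT]\times[NT^2],\qquad n=|V|=N^3T^3 .
\]
Consider the lines $\ell(s)=(s,\,a+ts,\,b+t^2s)$ with $t\in[T]$ and $a,b\in\mathbb Z$. Each of them contains at most $N$ vertices. For every such line with at least $k$ vertices, choose $k$ of them uniformly at random, independently for different lines. These $k$-sets are the hyperedges of $G_N$. Two of them share at most one vertex.

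\begin{prop}\label{prop:GN}
With positive probability, $\alpha(G_N)<8kn/N$.
\end{prop}
\begin{proof}
Fix $S\subseteq V$ with $|S|=8kn/N$. For each $t$, the lines with parameter $t$ partition $V$. At most $4N^2T^3=4n/N$ of them meet $V$, since this requires $|a|<NT$ and $|b|<NT^2$. So at least half of $S$ lies on lines with parameter $t$ that contain at least $k$ points of $S$.

If a line contains $m\ge k$ points of $S$, then its hyperedge lies in $S$ with probability at least $\binom mk/\binom Nk\ge2m/N^k$. Here we used $\binom mk\ge m/k$ and $k\ge3$. These probabilities sum to at least $T|S|/N^k$. Hence $S$ is independent with probability at most $e^{-T|S|/N^k}\le N^{-2|S|}$. There are at most $(en/|S|)^{|S|}\le N^{|S|}$ choices of $S$.
\end{proof}

\subsection{Embeddability of \texorpdfstring{$G_N$}{GN}}

For $\epsilon>0$, define the bijection $\Phi(x,y,z)=(x,\ y+\epsilon x^2,\ z+2\epsilon xy)$ of $\RR^3$.

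\begin{lemma}\label{lem:parabola}
Let $\epsilon$ be sufficiently small, and let $e,e'$ be distinct hyperedges of $G_N$. If a convex combination of $\Phi(e)$ equals a convex combination of $\Phi(e')$, then both put all their weight on a common vertex.
\end{lemma}
\begin{proof}
Let $e$ and $e'$ lie on the lines $\ell$ and $\ell'$, with parameters $t$ and $t'$. If these lines are disjoint, then $\conv\Phi(e)$ and $\conv\Phi(e')$ are disjoint for small $\epsilon$. So suppose they meet, at a point with first coordinate $s_0$. Then $t\ne t'$.

Take a convex combination of $\Phi(e)$. Let $s\in[1,N]$ and $\sigma\ge0$ be the mean and the variance of the first coordinate under its weights. A direct computation shows that the combination equals
\[
\Phi(\ell(s))+\epsilon\sigma\,(0,1,2t).
\]
Define $s'$ and $\sigma'$ in the same way for $e'$, and suppose the two points are equal. Then $s=s'$. Put $D=(t-t')(s-s_0)$, so that $\ell(s)-\ell'(s)=(0,\,D,\,(t+t')D)$. The second and third coordinates give
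\[
D=\epsilon(\sigma'-\sigma),\qquad (t+t'+2\epsilon s)D=2\epsilon(\sigma't'-\sigma t).
\]
Eliminating $D$, we obtain
\[
\sigma'\,(t-t'+2\epsilon s)=\sigma\,(t'-t+2\epsilon s).
\]
If $2\epsilon N<1$, the two expressions in parentheses have opposite signs. Hence $\sigma=\sigma'=0$. So each combination is concentrated on one vertex, and these vertices are equal because $\Phi$ is injective.
\end{proof}

\begin{prop}\label{prop:GNembed}
$G_N$ embeds geometrically in $\RR^d$ whenever $d\ge\max\{3,k-1\}$.
\end{prop}
\begin{proof}
Regard $\Phi$ as a map $V\to\RR^3\subseteq\RR^d$. If $e\cap e'=\emptyset$, then $\conv\Phi(e)$ and $\conv\Phi(e')$ are disjoint by Lemma \ref{lem:parabola}. If $e\cap e'=\{v\}$, we claim that
\begin{equation}\label{eq:open}
0\notin\conv\Big(\{\Phi(w)-\Phi(v):w\in e\setminus\{v\}\}\ \cup\ \{\Phi(v)-\Phi(w'):w'\in e'\setminus\{v\}\}\Big).
\end{equation}
Indeed, a convex combination equal to $0$ would give two equal convex combinations of $\Phi(e)$ and $\Phi(e')$, not both concentrated on $v$. This contradicts Lemma \ref{lem:parabola}.

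Disjointness and \eqref{eq:open} are open conditions on the positions of the vertices, and \eqref{eq:open} implies that the two convex hulls meet only in the image of $v$. So a small generic perturbation of $\Phi$ in $\RR^d$ preserves the required intersections. Since $k\le d+1$, it also makes every hyperedge affinely independent.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Propositions \ref{prop:GN} and \ref{prop:GNembed}, some geometrically embeddable $G_N$ has $O(N^{3k+3}\log^3N)$ vertices and chromatic number at least $N/(8k)$. By monotonicity in $n$, this gives $\chi_L(k,d;n)\ge n^{1/(3k+3)-o(1)}$. For $k\le17$ the exponent $1/(3k+3)$ is at least $1/54$. For $k\ge18$, Proposition \ref{prop:blocks} gives the exponent $1/42$. Both exceed $1/55$.
\end{proof}

\end{document}
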